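# A Short Proof of the Feasibility Theorem for Labelled Quantitative Control Improvisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labelled quantitative control improvisation (LQCI) asks for a random word of low expected cost, subject to probability bounds on labels and on the words carrying each label. Gittis, Vin, and Fremont showed that an instance is feasible exactly when two counting conditions hold and a two-phase greedy distribution meets the cost bound. We give a short, self-contained proof of their theorem. Each greedy phase amounts to cutting an interval at one point, with the largest allowed density to the left of the cut and the smallest to the right. The existence of the cut gives the counting conditions, and one classical inequality gives optimality. The same lemma also proves their approximation theorem for Boolean specifications.

## 1 Introduction

A synthesized system often has to be unpredictable as well as correct: a patrol should vary its route, and a test generator should vary its inputs. *Control improvisation* [5,6] expresses such requirements as constraints on a distribution over words. Gittis, Vin, and Fremont [7] extended it with numerical costs and with labels, which name the features that should vary. Their main theorem [7, Thm. 1] characterizes the feasible instances of the resulting LQCI problem, and their algorithms are built on it.

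The only proof of this theorem that we know is the one in [7]. It treats the two greedy phases separately. For each, it expands the defining formulas to check normalization, handles coinciding bounds as a special case, and estimates the one exceptional probability from both sides. It then argues for optimality by transforming an arbitrary solution into the greedy one.

The optimization within a single phase is classical. It is a continuous knapsack problem [3], and it also appears in work on probability intervals [4] and interval Markov decision processes [8]. The case with two cost levels underlies the feasibility theorem for ordinary control improvisation [5]. Optimality is often shown by exchanging mass between two items (see [1, App. A.3] for a recent example). We use instead the threshold inequality behind the Neyman–Pearson lemma [11] and the bathtub principle [10, Thm. 1.14].

Citing these results would still leave the formulas of [7] to be verified. Our simplification is to read those formulas as masses of subintervals under a density with two values. Normalization is then the definition of the cut, and the probability bounds hold because the density obeys them. The proof needs no estimates involving floors, no exchange steps, and no linear programming duality. The theorems are those of [7] and the inequality is classical; what we contribute is this route between them:

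- A description of both greedy phases by a single operation, the *cut* (Sec. 3);
- A proof of the feasibility theorem from one elementary lemma (Sec. 3);
- A proof of the approximation theorem [7, Thm. 5] from the same lemma (Sec. 4).

Sec. 5 concludes, and the Appendix contains the complete proofs.

## 2 Overview and Problem Definition

We first recall an application from [7] and then fix notation.

### 2.1 Motivating Example

A delivery robot must complete a route and recharge on the way. A word describes a route, its cost is the travel time, and its label is the charging station used. Bounds on label probabilities keep the station unpredictable, and bounds within each label keep the route unpredictable even when the station is known. The designer wants to know whether these bounds are compatible with a given average travel time.

### 2.2 Problem Definition

**Definition 1 ([7]).** An *LQCI instance* consists of:

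- a hard specification and length bounds, which determine a finite set $I$ of permitted words;
- a cost function $\mathcal K:I\to\mathbb Q$ and a cost bound $c\in\mathbb Q^+$;
- a label function, which partitions $I$ into possibly empty *label classes* $I_1,\dots,I_M$;
- rational bounds $0\le\lambda\le\rho\le1$, and $0\le\alpha_i\le\beta_i\le1$ for each label $i$.

The words in $I_i$ that share a given cost form a *cost class*. Our $M,\alpha_i,\beta_i$ are written $|\Omega|,\hat\alpha_i,\hat\beta_i$ in [7].

**Definition 2 ([7]).** A distribution $D$ is *admissible* if it satisfies:

1. **Hard constraint:** $D=\sum_i p_iD_i$, where $p$ is a distribution on labels and each $D_i$ is a distribution on $I_i$.
2. **Randomness over labels:** $\lambda\le p_i\le\rho$ for all $i$.
3. **Randomness over words:** $\alpha_i\le D_i(w)\le\beta_i$ for all $i$ and all $w\in I_i$.

It is *improvising* if it also satisfies the **cost constraint** $E_D[\mathcal K]\le c$. An instance is *feasible* if it has an improvising distribution.

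Here $D_i$ is the conditional distribution given label $i$. As in the proof in [7], every label has such a distribution, even if $p_i=0$. This convention matters only when $\lambda=0$, and a remark in the Appendix covers the alternative in which labels of probability zero are exempt. We read $1/0$ as $\infty$.

## 3 Feasibility Conditions and the Greedy Construction

In this section we define cuts, recall the greedy construction, and state the feasibility theorem.

**Toy Example.** In the example of [7, Sec. 3], the first label has four words of costs $1,2,4,7$, and each must receive probability between $0.1$ and $0.5$. Place them in this order as unit intervals covering $[0,4]$. Put density $0.5$ to the left of a point $o$ and density $0.1$ to its right. The total mass is $1$ when $o=1.5$, and the four intervals then have masses $0.5,\,0.3,\,0.1,\,0.1$. These are the greedy probabilities. Any other legal choice can only lose mass on words costing less than $2$ and gain mass on words costing more than $2$, so it is no cheaper.

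**Rows and Cuts.** A *row* consists of bounds $0\le a\le b$ and finitely many *blocks*, where block $j$ has a real size $s_j\ge0$ and a real cost $\kappa_j$. An *allocation* for the row is a vector $q$ with

$$\sum_j q_j=1,\qquad a s_j\le q_j\le b s_j\quad\text{for all }j.$$

Its *cost* is $\sum_j\kappa_jq_j$.

Let $N=\sum_j s_j$. Lay out the blocks as consecutive closed intervals of lengths $s_j$ covering $[0,N]$, in order of increasing cost, with ties broken arbitrarily. A *cut* is a point $o\in[0,N]$ such that

$$b\,o+a\,(N-o)=1. \tag{$*$}$$

Given a cut, put density $b$ to its left and density $a$ to its right. The *cut vector* $g$ lists the resulting masses of the blocks.

**Lemma 1.** *If a row has an allocation, then $aN\le1\le bN$. Conversely, if $aN\le1\le bN$, then the row has a cut, and the cut vector is an allocation of minimum cost.*

The construction of [7] has the following two phases.

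**The Greedy Cost Construction.** Fix a label $i$. Sort its cost classes by increasing cost, and let $S_j$ be the number of words in the first $j$ classes. Put $o_i=(1-\alpha_i|I_i|)/(\beta_i-\alpha_i)$, and let $h$ be the first index with $S_h>o_i$. Words before class $h$ receive $\beta_i$ each, and words after it receive $\alpha_i$ each. The words of class $h$ share the mass

$$\beta_i(o_i-S_{h-1})+\alpha_i(S_h-o_i)$$

equally. If there is no such $h$, or if $\alpha_i=\beta_i$, every word receives $\beta_i$. Call the result $G_i$, and let $e_i=E_{G_i}[\mathcal K]$.

**The Greedy Label Construction.** Sort the labels by increasing $e_i$, and put $u=\lfloor(1-\lambda M)/(\rho-\lambda)\rfloor$. The first $u$ labels receive $\rho$ each. The next, if there is one, receives $1-\rho u-\lambda(M-u-1)$, and the rest receive $\lambda$ each. If $\lambda=\rho$, every label receives $\lambda$. Call these probabilities $\hat g_i$.

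The *greedy distribution* is $G=\sum_i\hat g_iG_i$. Each phase turns out to compute a cut vector, so applying Lemma 1 within each label and then across labels gives the main theorem.

**Theorem 1 ([7, Thm. 1 and Lemma 1]).** *An LQCI instance is feasible if and only if all of the following hold:*

1. $1/\rho\le M\le1/\lambda$;
2. $1/\beta_i\le|I_i|\le1/\alpha_i$ *for every label $i$;*
3. *the greedy construction yields a distribution $G$ with $E_G[\mathcal K]\le c$.*

*Moreover, whenever (1) and (2) hold, $G$ is admissible and has the least expected cost among admissible distributions.*

## 4 Approximate LQCI for Symbolic Specifications

Lemma 1 allows arbitrary real sizes, so it also applies when we can only estimate the number of words in a block.

A *Boolean instance* [7, Sec. 5] encodes words as bitvectors. Its hard specification, label function, and cost function are given by CNF formulas with existentially quantified auxiliary variables. It has polynomially many labels, and its costs are integers in $[1,2^d]$, where $d$ is the number of cost bits.

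We use the same two subroutines as [7]: approximate counting and sampling with an NP oracle [2,9,12], in their projected forms (see [5] and [7, Sec. 5]). Given a CNF formula $F$, let $R=\{x:\exists z\,F(x,z)\}$. For $\tau,\eta>0$:

- **Counting** returns, with probability at least $1-\eta$, a number between $|R|/(1+\tau)$ and $(1+\tau)|R|$. It takes time $\mathrm{poly}(|F|,1/\tau,\log(1/\eta))$.
- **Sampling**, for nonempty $R$, returns an element of $R$, each with probability within a factor $1+\tau$ of $1/|R|$. It takes expected time $\mathrm{poly}(|F|,1/\tau)$.

**Theorem 2 ([7, Thm. 5]).** *Given a Boolean instance $\mathcal C$, tolerances $\zeta,\gamma>0$, and $\delta\in(0,1]$, an algorithm with an NP oracle can return either $\bot$ or a sampler in time $\mathrm{poly}(|\mathcal C|,1/\zeta,1/\gamma,\log(1/\delta))$, so that the following holds with probability at least $1-\delta$. If it returns $\bot$, then $\mathcal C$ is infeasible. Otherwise the sampler's distribution is improvising for the instance in which $c,\alpha_i,\beta_i$ are replaced by $(1+\zeta)c,\ \alpha_i/(1+\gamma),\ (1+\gamma)\beta_i$.*

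The algorithm is that of [7], which groups costs into geometric buckets and widens the word bounds to absorb counting errors. Only the analysis changes. Every admissible distribution gives an allocation for the widened rows, so Lemma 1 applies directly and no comparison with the exact greedy distribution is needed.

## 5 Conclusion

Both phases of the greedy LQCI construction are cuts of an interval, and one lemma about cuts accounts for their existence, validity, and optimality. This proves the feasibility theorem of [7] and, with estimated sizes, its approximation theorem. The proof of Theorem 1 uses no outside results, and that of Theorem 2 uses only the two standard subroutines. It would be interesting to find a similar argument for the reactive extension of LQCI suggested in [7].

## Appendix A: Proofs

### Lemma 1 Full Proof

Summing the bounds on an allocation gives $aN\le1\le bN$. Conversely, suppose these inequalities hold. The left side of $(*)$ moves continuously from $aN$ to $bN$ as $o$ goes from $0$ to $N$, so a cut exists. The cut vector $g$ has total mass $1$ by $(*)$. The density lies in $[a,b]$, so $as_j\le g_j\le bs_j$. Thus $g$ is an allocation.

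Let $t$ be the cost of a block containing the cut, and let $q$ be any allocation. A block with $\kappa_j<t$ lies left of the cut, so $g_j=bs_j\ge q_j$. A block with $\kappa_j>t$ lies right of it, so $g_j=as_j\le q_j$. Since $q$ and $g$ have the same total mass,

$$\sum_j\kappa_j(q_j-g_j)=\sum_j(\kappa_j-t)(q_j-g_j)\ge0,$$

because every term on the right is nonnegative. ∎

### Theorem 1 Full Proof

Let *row $i$* have the cost classes of label $i$ as blocks, with their cardinalities and costs, and bounds $\alpha_i,\beta_i$. Let the *label row* have $M$ blocks of size $1$ and bounds $\lambda,\rho$. Its costs will be the $e_i$; they play no part in deciding which vectors are allocations. Conditions (1) and (2) are exactly the inequalities $aN\le1\le bN$ for these rows.

*Necessity of (1) and (2).* Let $D=\sum_ip_iD_i$ be admissible. Then $p$ is an allocation for the label row, and the masses that $D_i$ gives to the cost classes form an allocation for row $i$. Lemma 1 gives (1) and (2).

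*The greedy phases are cuts.* Assume (1) and (2), so that every row has a cut. If $a=b$, the cut vector and the greedy construction both give each block $a$ times its size. Otherwise $(*)$ says $o=(1-aN)/(b-a)$, and we read off the masses:

- In row $i$ the cut is $o_i$. Class $j$ occupies $[S_{j-1},S_j]$, so its mass is the one specified by the greedy cost construction.
- In the label row $u=\lfloor o\rfloor$. The first $u$ labels lie left of the cut and have mass $\rho$. Those after label $u+1$ lie right of it and have mass $\lambda$. Label $u+1$, if present, has the remainder. So the cut vector is $\hat g$.

By Lemma 1 these vectors are allocations of minimum cost. Since $G_i$ is uniform on each cost class, it gives every word of $I_i$ a probability in $[\alpha_i,\beta_i]$. Hence $G$ is admissible.

*Optimality.* For any admissible $D=\sum_ip_iD_i$, minimality in each row $i$ and then in the label row gives

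$$E_D[\mathcal K]=\sum_ip_i\,E_{D_i}[\mathcal K]\ \ge\ \sum_ip_i\,e_i\ \ge\ \sum_i\hat g_i\,e_i=E_G[\mathcal K].$$

So, given (1) and (2), some admissible distribution meets the cost bound if and only if $G$ does. ∎

**Remark (labels of probability zero).** Suppose $\lambda=0$ and one prefers to exempt labels of probability zero from the word constraint. By Lemma 1, a label violating (2) must have probability zero, while a label satisfying (2) can always be given a legal $D_i$. Under that reading, Theorem 1 therefore applies after deleting the labels that violate (2).

### Theorem 2 Full Proof

Decreasing $\zeta$ to $1/\lceil1/\zeta\rceil$, we may assume that it is the reciprocal of an integer. Put $r=1+\zeta$ and $\tau=1/\lceil7/\gamma\rceil$, so that $(1+\tau)^3\le1+7\tau\le1+\gamma$. Let $J=O(d/\zeta)$ be the least integer with $r^J>2^d$. For $1\le j\le J$ define the bucket

$$B_{ij}=\{w\in I_i: r^{j-1}\le\mathcal K(w)<r^j\}.$$

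Each bucket is the projected solution set of a CNF formula of polynomial size.

*Algorithm.* Compute an estimate $s_{ij}$ of each $|B_{ij}|$, with tolerance $\tau$ and failure probability $\delta/(MJ)$. Then take cuts in two phases:

1. For each $i$, form the row with sizes $s_{ij}$, costs $r^{j-1}$, and bounds $\alpha_i/(1+\tau)$ and $(1+\tau)\beta_i$. Let $(g_{ij})_j$ be its cut vector and $v_i$ the cost of that vector.
2. Form the label row with costs $v_i$. Let $\hat g$ be its cut vector and $v$ the cost of that vector.

Return $\bot$ if some row has no cut or if $v>c$. Otherwise return the sampler that picks $(i,j)$ with probability $\hat g_ig_{ij}$ and then samples from $B_{ij}$ with tolerance $\tau$.

There are $MJ$ counting calls, and the remaining work is sorting and arithmetic on rationals of polynomial length. This gives the stated running time. By the union bound, with probability at least $1-\delta$ all estimates are within a factor $1+\tau$ of the true sizes. Assume from now on that they are.

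*A feasible instance is not rejected.* Let $D=\sum_ip_iD_i$ be improvising. Then

$$\frac{\alpha_i}{1+\tau}\,s_{ij}\le\alpha_i|B_{ij}|\le D_i(B_{ij})\le\beta_i|B_{ij}|\le(1+\tau)\beta_i\,s_{ij}.$$

So the bucket masses of $D_i$ form an allocation for the $i$th row, and $p$ is an allocation for the label row. By Lemma 1 every cut exists, and

$$v\le\sum_ip_iv_i\le\sum_{i,j}p_i\,D_i(B_{ij})\,r^{j-1}\le E_D[\mathcal K]\le c.$$

*A returned sampler is correct.* An empty bucket has $s_{ij}=0$ and hence $g_{ij}=0$. So the sampler draws only from nonempty buckets, and its output lies in $I$. Label $i$ has probability $\hat g_i\in[\lambda,\rho]$. Words in $B_{ij}$ cost less than $r\cdot r^{j-1}$, so the expected cost is at most $rv\le(1+\zeta)c$.

Finally, given label $i$, a word of $B_{ij}$ has probability within a factor $1+\tau$ of

$$\frac{g_{ij}}{|B_{ij}|}=\frac{g_{ij}}{s_{ij}}\cdot\frac{s_{ij}}{|B_{ij}|}\in\left[\frac{\alpha_i}{(1+\tau)^2},\ (1+\tau)^2\beta_i\right].$$

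Since $(1+\tau)^3\le1+\gamma$, this probability lies between $\alpha_i/(1+\gamma)$ and $(1+\gamma)\beta_i$. ∎
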